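\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Definite Livsic-type Representations]{Definite Livsic-type Determinantal Representations in Arbitrary Dimension}
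\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shamovich and Vinnikov proved that a hyperbolic curve in $\pp^d$ has a definite real symmetric Livsic-type determinantal representation. We prove that every hyperbolic variety of codimension at least two has one, whatever its dimension and singularities. No component is added, and the kernel is generically one-dimensional. For curves the representation is also very reasonable, and it describes the witnesses of hyperbolicity by a linear matrix inequality. We show that both properties can fail in higher dimension, even for smooth complete intersections and even if components may be added. In particular, there is a smooth hyperbolic threefold whose witnesses are not described by any linear matrix inequality in Pl\"ucker coordinates. Thus the generalized Lax conjecture, which holds for smooth hypersurfaces, is false for smooth varieties of higher codimension.
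\end{abstract}

\maketitle

\section{Introduction}

A real form $h$ is hyperbolic with respect to a real point $e$ if $h(e)\neq 0$ and every real line through $e$ meets the hypersurface $h=0$ only at real points. G\aa rding \cite{Gar} showed that the component of $e$ in $\{h\ne0\}$ is then a convex cone. The basic example is the determinant of a symmetric linear pencil that is definite at $e$. By the theorem of Helton and Vinnikov \cite{HV} there are no other examples in three variables.

In more variables it can happen that no power of $h$ is such a determinant, as Br\"and\'en \cite{Bra} discovered. If the hypersurface has no real singular points, then some multiple of $h$ is a definite determinant, by a theorem of Kummer \cite{Kum17}. Kummer and Netzer \cite{KN} recently reported a proof that in this case the hyperbolicity cone is even given by a linear matrix inequality. The same assertion for all $h$, known as the generalized Lax conjecture, was disproved in \cite{OAI}.

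Shamovich and Vinnikov \cite{SV} extended these notions to a real variety $X\subset\pp^d$ of dimension $k$ and codimension $\ell$. Let $V$ be a real $(\ell-1)$-plane disjoint from $X$. Then $X$ is hyperbolic with respect to $V$, and $V$ is called a \emph{witness}, if the real $\ell$-planes through $V$ meet $X$ only at real points. Pencils are replaced by tensors $\gamma\in\wedge^{k+1}\C^{d+1}\otimes M_n(\C)$. Such a tensor defines the closed set
\[
D(\gamma)=\{\mu\in\pp^d \mid (\gamma\wedge\mu)v=0 \text{ for some } 0\ne v\in\C^n\}.
\]
It also assigns the matrix $\gamma(U)=\gamma\wedge u_1\wedge\dots\wedge u_\ell$ to the $(\ell-1)$-plane $U$ with basis $u_1,\dots,u_\ell$. It is a \emph{Livsic-type determinantal representation} of $X$ if $X=D(\gamma)$ and some $\gamma(U)$ is invertible. It is \emph{very reasonable} if moreover $n$ is the degree of $X$, each component being counted with the generic dimension of the kernel along it.

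The main theorem of \cite{SV}, Theorem 7.2, gives every irreducible hyperbolic curve a very reasonable real symmetric representation that is definite exactly at the witnesses. Kummer and Shamovich \cite{KS} identified definite very reasonable representations with positive Ulrich sheaves. In higher dimension these have been constructed on special varieties, such as reciprocal linear spaces \cite{KV}, certain del Pezzo surfaces \cite{HK} and certain secant varieties \cite{AKP}. The purpose of this paper is to find out which parts of the theorem on curves hold in every dimension.

Section \ref{sec:pencils} relates definite tensors to tuples of Hermitian pencils. Section \ref{sec:hyp} treats a hyperbolic form with arbitrary singularities. We construct a symmetric pencil that is singular on the hypersurface and positive definite on any prescribed compact subset of the open hyperbolicity cone (Theorem \ref{thm:hyp}). The passage from a field of supporting hyperplanes to a pencil, by Stone--Weierstrass approximation and a Hermitian Positivstellensatz, is the one used in \cite{KN}; see also \cite{GKVW}. The work here lies in producing such a field at the singular points. For this we adapt the method of splitting and blowing up that Kurdyka and Paunescu \cite{KP} use to study roots of hyperbolic polynomials.

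Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}: \emph{for $k,\ell\ge2$, a real variety $X$ is hyperbolic with respect to $V$ if and only if it has a real symmetric Livsic-type determinantal representation that is definite at $V$.} Hence the hypersurfaces of dimension at least two are the only hyperbolic varieties that can fail to have a definite representation.

Sections \ref{sec:vr} and \ref{sec:witness} show that the two remaining conclusions of the theorem on curves do not extend. For $k\ge2$ and $\ell\ge3$ we find a smooth hyperbolic complete intersection $X$ such that no very reasonable representation of any $X\cup X'$ is definite on the connected component of $V$ in the set of witnesses (Theorem \ref{thm:vr}). For $k\ge3$ and $\ell\ge7$ we find one for which neither this component nor the set of all witnesses is given by any linear matrix inequality (Theorem \ref{thm:lmi}). Both theorems answer \cite[Question 3.14]{SV} in the negative, and neither relies on the fact that the set of witnesses can be disconnected \cite{KShaw}. We do not claim that these two ranges of $(k,\ell)$ are optimal.

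We follow the conventions of \cite{SV}. Varieties are reduced, of pure dimension and possibly reducible, and $d=k+\ell$. The affine cone over $X$ is $\widehat X$. We write $Y\subset\Gr(\ell-1,d)$ for the hypersurface of planes that meet $X$, and $C(V)$ for the component of $V$ in $\Gr(\ell-1,d)(\R)\setminus Y$. If $V$ is a witness, then so is every element of $C(V)$ \cite[Theorem 3.10]{SV}. A tensor is Hermitian, or real symmetric, if its coefficients in a real basis are. A dot denotes the bilinear pairing $\sum a_ib_i$.

\section{Definite Tensors and Their Pencils}\label{sec:pencils}

Fix a real basis $e_0,\dots,e_k,f_1,\dots,f_\ell$ such that the $f_j$ span $V$, and let $(x,y)\in\C^{k+1}\times\C^\ell$ be the corresponding coordinates. If $X\cap V=\emptyset$, then the fibers
\[
X_x=\{y\in\C^\ell\mid (x,y)\in\widehat X\}
\]
are finite and nonempty. Hyperbolicity means that $X_x\subset\R^\ell$ for all real $x$. In that case each irreducible component of $X$ has Zariski dense real points, so it is itself real and hyperbolic.

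Let $\gamma$ be Hermitian with $\gamma(V)$ definite. After a congruence and a change of sign we have $\gamma(V)=I$, and we then call $\gamma$ \emph{normalized}. Define Hermitian pencils by
\[
A_j(x)=-\gamma\wedge f_1\wedge\dots\wedge f_{j-1}\wedge x\wedge f_{j+1}\wedge\dots\wedge f_\ell,
\qquad A_w(x)=\sum_j w_jA_j(x).
\]
For nonzero $w\in\C^\ell$, nonzero $x\in\C^{k+1}$ and $c\in\C$, consider the $(\ell-1)$-plane
\[
U(w,x,c)=\{(tx,y)\mid t\in\C,\ w\cdot y=tc\}.
\]
Its Pl\"ucker vector is $c\,f_1\wedge\dots\wedge f_\ell+\sum_j w_j\,f_1\wedge\dots\wedge x\wedge\dots\wedge f_\ell$, with $x$ in the $j$-th place. So it tends to $V$ as $c\to\infty$, and
\begin{equation}\label{eq:U}
\gamma(U(w,x,c))=cI-A_w(x).
\end{equation}
This plane meets $X$ if and only if $c\in w\cdot X_x$.

\begin{lem}\label{lem:basic}
Let $\gamma$ be a normalized Hermitian tensor.
\begin{itemize}
\item[(a)] If $(\gamma\wedge(x,y))v=0$, then $A_j(x)v=y_jv$ for all $j$. Every real $k$-dimensional subvariety of $D(\gamma)$ is hyperbolic with respect to $V$.
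\item[(b)] Let $X$ be hyperbolic with respect to $V$, let $w,x$ be real and nonzero, and let $c>\max w\cdot X_x$. Then the compact arc $\{U(w,x,c')\mid c\le c'\le\infty\}$ lies in $C(V)$. If $\gamma$ is invertible along this arc, then $A_w(x)\prec cI$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), take the exterior product with all $f_i$, $i\ne j$. Thus at a point of $D(\gamma)$ each $y_j$ is an eigenvalue of $A_j(x)$. It vanishes if $x=0$, and it is real if $x$ is real. This is the argument of \cite[Proposition 3.12]{SV}. In (b), no plane of the arc meets $X$, and by \eqref{eq:U} the matrix $A_w(x)$ has no eigenvalue in $[c,\infty)$.
\end{proof}

\begin{lem}\label{lem:tensor}
Let $B_1(x),\dots,B_\ell(x)$ be real symmetric pencils such that $\det(y_jI-B_j(x))$ vanishes on $X$ for each $j$. Then there is a normalized real symmetric tensor $\gamma$ with $X\subset D(\gamma)$ and
\[
A_j=I\otimes\dots\otimes B_j\otimes\dots\otimes I .
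\]
\end{lem}

\begin{proof}
Define $A_j$ by this formula, and put
\[
\theta_a=e_a I+\sum_j f_jA_j(e_a),\qquad \gamma=\theta_0\wedge\dots\wedge\theta_k .
\]
Matrices with different indices $j$ commute, and $f_j\wedge f_j=0$. Hence the $\theta_a$ anticommute and have square zero, and the coefficients of $\gamma$ are symmetric. Clearly $\gamma(V)=I$. Since $(x,y)=\sum x_a\theta_a+\sum f_j(y_jI-A_j(x))$, we get
\[
\gamma\wedge(x,y)=\gamma\wedge\sum_j f_j\,(y_jI-A_j(x)).
\]
So the $A_j$ are the pencils of $\gamma$. At a point of $X$, a tensor product of eigenvectors of the $B_j(x)$ lies in the kernel.
\end{proof}

\section{Supporting Hyperplanes of a Hyperbolic Hypersurface}\label{sec:hyp}

In this section $\ell=1$. Let $h(x,y)$ be a nonconstant real form that is monic in $y$ and has only real roots for real $x$. Denote the largest root by $\lambda_h(x)$. By \cite{Gar} the open cone $\Lambda_h=\{y>\lambda_h(x)\}$ is convex, and $h$ is hyperbolic with respect to each of its points. Put
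\[
K_h=\{\beta\in\R^{k+1}\mid \beta\cdot x\le\lambda_h(x)\text{ for all real }x\}.
\]
This set is closed and convex.

\begin{lem}\label{lem:garding}
For every complex zero $(x,y)$ of $h$ there is $\beta\in K_h$ with $y=\beta\cdot x$. If $\lambda$ is a real analytic germ with $h(x,\lambda(x))=0$, then its gradient lies in $K_h$.
\end{lem}

\begin{proof}
Let $\mu=(x,y)$. The real space $\{\im(\omega\mu)\mid\omega\in\C\}$ misses $\Lambda_h$, because $t\mapsto h(\re(\omega\mu)+t\im(\omega\mu))$ vanishes at $t=i$. So some real linear form vanishes on this space and is positive on $\Lambda_h$. After scaling it equals $y-\beta\cdot x$ with $\beta\in K_h$.

Applying this at $x=a+i\varepsilon u$, with $a,u$ real, gives $\im\lambda(a+i\varepsilon u)\le\varepsilon\lambda_h(u)$. Divide by $\varepsilon>0$ and let $\varepsilon\to0$.
\end{proof}

We want to choose $\beta$ as a regular function of the point. We shall do so on a variety that dominates the hypersurface.

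Assume that $h$ is irreducible over $\C$. Let $X$ be its hypersurface and $\Omega$ an algebraic closure of $\C(X)$. A \emph{model} is an irreducible complex projective variety $Z$ with $\C(X)\subset\C(Z)\subset\Omega$, such that $Z\to X$ is a morphism. Taking closures of graphs shows that the models form a directed system.

For $p\in Z$ let $\cA_{Z,p}$ be the ring of germs at $p$, in the classical topology, of functions $u/v$ of the following kind: $u$ and $v$ are real polynomials in the real and imaginary parts of elements of $\cO_{Z,p}$, and $v(p)\ne0$.

For the next two statements fix a compatible family $p=(p_Z)$ of points, one on each model, and put
\[
\cO=\varinjlim\cO_{Z,p_Z},\qquad \cA=\varinjlim\cA_{Z,p_Z}.
\]
Every element of $\Omega$ defines a morphism to $\pp^1$ on some model. Hence $\cO$ is a valuation ring of $\Omega$, and in particular it is integrally closed in $\Omega$. An element $f$ of $\cO$ or of $\cA$ has a value $f(p)$, and it is a unit if $f(p)\neq0$. If $f\in\cO$, then $\re f,\im f\in\cA$.

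\begin{lem}\label{lem:nonreal}
Let $\omega=(1,\omega_2,\dots,\omega_m)\in\cO^m$ with $\omega(p)\notin\R^m$. Let $y\in\cO$ and $\beta\in\R^m$ satisfy $y(p)=\beta\cdot\omega(p)$. Then $y=b\cdot\omega$ for some $b\in\cA^m$ with $b(p)=\beta$.
\end{lem}

\begin{proof}
Choose $j$ with $\im\omega_j(p)\ne0$, and set $b_i=\beta_i$ for $i\ne1,j$. The imaginary part of the equation determines $b_j$, and its real part then determines $b_1$.
\end{proof}

A \emph{real chart} is a smooth irreducible affine variety $W$ of dimension $k$ over $\R$, together with a point $a\in W(\R)$ and an embedding $\C[W]\subset\cO$ such that $f(p)=f(a)$ for all $f\in\C[W]$. We may always shrink $W$ around $a$. By coordinates we mean $t_1,\dots,t_k\in\R[W]$ with independent differentials at $a$.

Let $P\in\R[W][T]$ be monic, with only real roots at all real points near $a$. Let $y\in\cO$ be a root of $P$. Consider sequences of real points $a_i\to a$ and of real analytic germs $\lambda_i$ at $a_i$, with $P(\lambda_i)=0$ and $\lambda_i(a_i)\to y(p)$. Let $\Gamma(P,y)\subset\R^k$ be the convex hull of all limits of the gradients $\nabla_t\lambda_i(a_i)$.

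The ordered roots of $P$ are analytic off a proper algebraic subset, and they are locally Lipschitz \cite[Theorem 4.1]{KP}. Hence these gradients are bounded and $\Gamma(P,y)$ is compact. The set does not change if the $a_i$ are required to avoid a given hypersurface.

\begin{prop}\label{prop:local}
In this situation there is $b\in\cA^k$ such that
\[
\im y=\sum_{j=1}^k b_j\im t_j,\qquad b(p)\in\Gamma(P,y).
\]
\end{prop}

\begin{proof}
The elements $t_j\otimes1-1\otimes t_j$ generate the ideal of the diagonal of $W\times W$ at $(a,a)$. For $f\in\R[W]$, expand $f\otimes1-1\otimes f$ in these generators and apply the homomorphism $g\otimes g'\mapsto g\overline{g'}$. Dividing by $2i$ and taking real parts gives
\[
\im f=\sum_j c_j\im t_j,\qquad c\in\cA^k,\quad c(p)=\nabla_tf(a).
\]
So the assertion does not depend on the coordinates, and it is unaffected by a substitution $T\mapsto T+f$. We use induction on $n=\deg P$.

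\emph{Splitting.} Suppose that the roots of $P$ at $a$ are not all equal. All roots of $P$ in $\Omega$ lie in $\cO$. So $P=P_1P_2$ over $\cO$, where $P_1$ collects the roots with value $y(p)$. The scheme of factorizations of $P$ into monic factors of these degrees is \'etale over $W$ at the corresponding real point, because the resultant of the two factors does not vanish there. A smooth irreducible affine neighborhood of this point is a real chart. Indeed, its coordinate ring maps to $\cO$, and the map is injective because the image has transcendence degree $k$. On this chart $\Gamma(P_1,y)=\Gamma(P,y)$, and the induction hypothesis applies to $P_1$.

\emph{Blowing up.} In general, substitute so that $P=T^n+c_2T^{n-2}+\dots+c_n$. The sum of the squares of the roots is $-2c_2$. If $n=1$ or $c_2=0$, then $P=T^n$ and we take $b=0$.

Otherwise apply order reduction for the marked ideal $((c_2),2)$ over $\R$ \cite[Theorem 3.69]{Kol}. It gives a sequence of $r$ blow-ups with smooth centers and the following properties. At each step the current ideal has order at least $2$ along the center. The next ideal is its pullback divided by the square of the exceptional ideal. The last ideal has order at most $1$ everywhere. For fixed $n$ we use induction on $r$.

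If $c_2(a)\ne0$, we can split. If $c_2(a)=0$, then $c_2$ has order at least $2$ at $a$, since $c_2\le0$ at nearby real points. So $r\ge1$. If the first center misses $a$, we shrink $W$ and $r$ drops. We may therefore assume that the $t_j$ vanish at $a$ and that the first center has ideal $J=(t_1,\dots,t_m)$.

Now $c_2\in J^2$, so at real points near $a$ the roots are $O(|t_1|+\dots+|t_m|)$. Taylor expansion then shows that $c_j\in J^j$ for all $j$, after shrinking $W$. Since $\cO$ is a valuation ring, we can renumber so that $\omega_j=t_j/t_1\in\cO$ for $j\le m$. Let $W'$ be the corresponding affine chart of the blow-up, and let $a'\in W'(\C)$ be the point determined by $p$. Then $y'=y/t_1$ is a root of
\[
P'=T^n+\sum_{j\ge2} t_1^{-j}c_jT^{n-j}\in\R[W'][T].
\]
In particular $y'\in\cO$.

\emph{The case that $a'$ is real.} Then $(W',a')$ is a real chart with coordinates $t'=(t_1,\omega_2,\dots,\omega_m,t_{m+1},\dots,t_k)$. By continuity $P'$ has only real roots at real points near $a'$. By induction on $r$ we have $\im y'=\sum b'_j\im t'_j$ with $b'(p)\in\Gamma(P',y')$. Combine this with the identities
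\[
\im y=\overline{y'}\im t_1+t_1\im y',\qquad t_1\im\omega_j=\im t_j-\overline{\omega_j}\im t_1
\]
and take real parts. We obtain $\im y=\sum b_j\im t_j$ with $b(p)=\Phi(b'(p))$, where
\[
\Phi(\beta)=\Big(y'(p)-\sum_{j=2}^m\omega_j(p)\beta_j,\ \beta_2,\dots,\beta_m,\ 0,\dots,0\Big).
\]
If $\lambda'$ is an analytic root of $P'$ near a point with $t_1\ne0$, then $\lambda=t_1\lambda'$ is an analytic root of $P$. Writing $\beta=\nabla_{t'}\lambda'$, we have
\[
\nabla_t\lambda=\Big(\lambda'+t_1\beta_1-\sum_{j=2}^m\omega_j\beta_j,\ \beta_2,\dots,\beta_m,\ t_1\beta_{m+1},\dots,t_1\beta_k\Big).
\]
Passing to limits shows that the affine map $\Phi$ sends $\Gamma(P',y')$ into $\Gamma(P,y)$.

\emph{The case that $a'$ is not real.} Then $\omega(p)\notin\R^m$. The limit
\[
P_0(t,T)=\lim_{\varepsilon\to0}\varepsilon^{-n}P(\varepsilon t,\varepsilon T)
\]
is a form in $t_1,\dots,t_m,T$ with only real roots for real $t$, and $P_0(\omega(p),y'(p))=0$. By Lemmas \ref{lem:garding} and \ref{lem:nonreal} we can write $y'=\sum_{j\le m}b_j\omega_j$ with $(b_1,\dots,b_m)(p)\in K_{P_0}$. Put $b_j=0$ for $j>m$. Then $y=\sum b_jt_j$, and we take imaginary parts.

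Let $\lambda$ be the largest root of $P$. It is Lipschitz near $a$ and $\lambda(a)=0=y(p)$. Hence for every $u\in\R^k$
\[
b(p)\cdot u\le\lambda_{P_0}(u_1,\dots,u_m)=\lim_{\varepsilon\downarrow0}\frac{\lambda(\varepsilon u)}{\varepsilon}\le\max_{\xi\in\Gamma(P,y)}\xi\cdot u .
\]
Therefore $b(p)\in\Gamma(P,y)$.
\end{proof}

For a model $Z\subset\pp^N$ let $\cP(Z)$ be the real algebra of functions $G(\zeta,\overline\zeta)/\|\zeta\|^{2r}$ on $Z$, where $G$ is a real-valued form of bidegree $(r,r)$. This algebra separates points, so it is dense in the continuous real functions. Every element of $\cA_{Z,p}$ is a quotient of two of its elements, with denominator nonzero at $p$.

\begin{prop}\label{prop:global}
Let $O\supset K_h$ be open and convex. Then there are a model $Z\subset\pp^N$ and functions $g\in\cP(Z)$, $c\in\cP(Z)^{k+1}$ such that
\[
g>0,\qquad c/g\in O,\qquad gy=c\cdot x\qquad\text{on }Z.
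\]
\end{prop}

\begin{proof}
Call a point $p$ of a model $Z$ good if $y=b\cdot x$ near $p$ for some $b\in\cA_{Z,p}^{k+1}$ with $b(p)\in O$. The good points form an open set, and preimages of good points are good. So the remaining points form an inverse system of compact Hausdorff spaces. Suppose that none of these spaces is empty. Then there is a compatible family $p$ containing no good point.

Renumber and dehomogenize so that $x_0=1$ and $x_j\in\cO$ for all $j$. Then $y\in\cO$. If $x(p)$ is not real, Lemmas \ref{lem:garding} and \ref{lem:nonreal} give $y=b\cdot x$ with $b(p)\in K_h$. If $x(p)$ is real, apply Proposition \ref{prop:local} to $h(1,x_1,\dots,x_k,T)$ on affine space, and put
\[
b_0=\re y-\sum_{j\ge1}b_j\re x_j .
\]
Again $y=b\cdot x$. By Euler's identity, $b(p)$ is a convex combination of limits of gradients of homogeneous analytic roots of $h$. So $b(p)\in K_h$ by Lemma \ref{lem:garding}. In both cases the identity holds on some model, and $p_Z$ is good there. This is a contradiction.

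Thus some model $Z$ has only good points. Cover it by finitely many open sets $N_i$, with $g_i\in\cP(Z)$ and $c_i\in\cP(Z)^{k+1}$ such that $g_i\ne0$, $c_i/g_i\in O$ and $g_iy=c_i\cdot x$ on $N_i$. The last identity is real analytic. It therefore holds on the connected smooth locus of $Z$, and so on all of $Z$.

Let $(\chi_i)$ be a continuous partition of unity subordinate to the cover. Approximate the continuous function $\chi_i/g_i$ uniformly by $\varphi_i\in\cP(Z)$. Then $g=\sum\varphi_ig_i$ is close to $1$. The function $c=\sum\varphi_ic_i$ is close to $\sum\chi_ic_i/g_i$, whose image is a compact subset of $O$.
\end{proof}

\begin{thm}\label{thm:hyp}
Let $h$ be any nonconstant hyperbolic form, monic in $y$, and let $\cK\subset\Lambda_h$ be compact. Then there is a real symmetric pencil $B(x)$ such that $h$ divides $\det(yI-B(x))$ and $yI-B(x)\succ0$ on $\cK$.
\end{thm}

\begin{proof}
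The monic irreducible factors of $h$ over $\C$ are real and hyperbolic, and their cones contain $\Lambda_h$. Taking direct sums, we may assume that $h$ is irreducible. Choose a finite set $E\subset\Lambda_h$ that contains $(0,1)$ and whose convex hull contains $\cK$. Apply Proposition \ref{prop:global} with
\[
O=\{\beta\mid\beta\cdot\xi<\eta\text{ for all }(\xi,\eta)\in E\}.
\]
For $(\xi,\eta)\in E$ the function $\eta g-\xi\cdot c$ is positive on $Z$.

Quillen's theorem \cite{Qui} states that if a form $G$ of bidegree $(r,r)$ is positive on $\C^{N+1}\setminus\{0\}$, then $\|\zeta\|^{2s}G$ has a positive definite coefficient matrix for all large $s$. A form that is positive on $Z$ can be made positive everywhere without changing the function it defines on $Z$. To do so, raise its degree and add a large multiple of $\sum|q_i|^2$, where the $q_i$ are forms of equal degree defining $Z$.

Let $f$ be a column whose entries form a basis of $\C[\widehat Z]$ in a large degree $r$. We can write
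\[
\|\zeta\|^{2r}(\eta g-\xi\cdot c)=f(\zeta)^*L(\xi,\eta)f(\zeta)\qquad\text{on }\widehat Z,
\]
and by polarization the pencil $L$ is unique and Hermitian. The monomials of degree $r$ span the same space as the entries of $f$. So Quillen's theorem shows that $L\succ0$ on $E$, and hence on $\cK$.

If $(x,y)$ represents the image of $\zeta$ in $X$, then $f(\zeta)^*L(x,y)f(\zeta)=0$. Locally on the smooth locus the column $L(x,y)f$ is holomorphic and the entries of $f$ are linearly independent. Polarization gives $L(x,y)f=0$. Thus $\det L$ vanishes on $X$. Finally, pass to the real symmetric pencil of twice the size and normalize it at $(0,1)$.
\end{proof}

\section{Livsic-type Determinantal Representations of Hyperbolic Varieties}\label{sec:main}

Theorem \ref{thm:hyp} and Lemma \ref{lem:tensor} produce a definite tensor whose set $D(\gamma)$ contains $X$. We now remove the unwanted part. The tool is a space of perturbations that preserve both the symmetry and a kernel vector along $X$.

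\begin{prop}\label{prop:exact}
Let $k,\ell\ge2$, and let $X$ be real and irreducible over $\C$. Let $\gamma^0$ be a real symmetric tensor with $X\subset D(\gamma^0)$ that is positive definite on a compact set $\cK$ of real Pl\"ucker vectors. Then there is a real symmetric tensor $\gamma$, positive definite on $\cK$, such that $D(\gamma)=X$ and $\gamma\wedge\mu$ has a one-dimensional kernel for general $\mu\in X$.
\end{prop}

\begin{proof}
Let $R$ be the real homogeneous coordinate ring of $X$. The matrix $\gamma^0\wedge z$ has entries in the domain $R$, and its maximal minors vanish. So there is a nonzero column $v$ with entries $v_i$ in some $R_s$ such that $(\gamma^0\wedge z)v(z)=0$ on $\widehat X$.

Put $F_m=\sum_iR_mv_i$ and $n_m=\dim F_m$. For large $m$ the number $n_m$ is a polynomial in $m$ of degree $k$. Fix $m>s$ with
\begin{equation}\label{eq:count}
2n_{m-1}>n_m+3d+1 .
\end{equation}
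Let $f$ be a column whose entries form a basis of $F_m$. We identify a tensor $\gamma$ of size $n_m$ with the function $\gamma(w,z)=f(w)^T\gamma f(z)$ on $\widehat X\times\widehat X$. For
\[
\beta\in\cB=\wedge^{k-1}\C^{d+1}\otimes\wedge^2(F_{m-1}\otimes\C),
\]
regarded as a skew function of $(w,z)$, define
\[
\gamma_\beta(w,z)=(w\cdot z)^m\,v(w)^T\gamma^0v(z)+w\wedge z\wedge\beta(w,z).
\]
This tensor is symmetric, and it is real when $\beta$ is real.

We have $(w\cdot z)^m=\sum\binom m\alpha w^\alpha z^\alpha$, and the elements $z^\alpha v_i$ span $F_m$. So the first summand is positive definite on $\cK$. The same is then true of $\gamma_\beta$ for small real $\beta$. Moreover $\gamma_\beta(w,z)\wedge z=0$, which means that $(\gamma_\beta\wedge z)f(z)=0$ on $\widehat X$. Since $f$ is nonzero at a general point, $X\subset D(\gamma_\beta)$.

To study other kernel vectors, identify $\C^{n_m}$ with the dual of $F_m\otimes\C$. The tensor acts on a functional $\phi$ by applying $\phi$ in the variable $z$. Define
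\[
T_\phi\colon F_{m-1}\otimes\C\to\C^{d+1},\qquad T_\phi g=(\phi(z_0g),\dots,\phi(z_dg)).
\]
Call a pair $(\mu,\phi)\in\pp^d\times\pp^{n_m-1}$ \emph{special} if the image of $T_\phi$ lies in $\C\mu$.

Suppose that $(\mu,\phi)$ is not special. Choose $g$ such that $\mu'=T_\phi g$ is independent of $\mu$. For $g'\in\ker T_\phi$ and $\eta\in\wedge^{k-1}\C^{d+1}$, the element $\beta=\eta\,(g'(w)g(z)-g(w)g'(z))$ contributes
\[
g'(w)\;w\wedge\mu'\wedge\eta\wedge\mu
\]
to $(\gamma_\beta\wedge\mu)\phi$. For general $w\in\widehat X$ the vectors $w,\mu,\mu'$ are independent. The map $\eta\mapsto w\wedge\mu'\wedge\eta\wedge\mu$ then has rank $\binom{d-2}{k-1}$, which is at least $2$ because $k,\ell\ge2$. Fix two values of $\eta$ whose images are independent for general $w$, and let $g'$ vary. This shows that the affine map $\beta\mapsto(\gamma_\beta\wedge\mu)\phi$ has rank at least
\[
2\dim\ker T_\phi\ge2(n_{m-1}-d-1).
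\]
By \eqref{eq:count} this exceeds $d+n_m-1$, the dimension of the variety of pairs. Hence for all $\beta$ outside a proper algebraic subset of $\cB$, every solution of $(\gamma_\beta\wedge\mu)\phi=0$ is special. Choose a small real $\beta$ with this property, and put $\gamma=\gamma_\beta$.

Now let $(\mu,\phi)$ be special, and choose a linear form $l_0$ with $l_0(\mu)=1$. Then $\phi(lg)=l(\mu)\phi(l_0g)$ for all linear forms $l$ and all $g\in F_{m-1}$. By iteration,
\begin{equation}\label{eq:eval}
\phi(qv_i)=q(\mu)\,\phi(l_0^mv_i)
\end{equation}
for every form $q$ of degree $m$ on $\C^{d+1}$.

We may assume that $m$ was taken so large that $X$ is cut out by forms of degree $m$. If $\mu\notin X$, choose $q$ vanishing on $X$ but not at $\mu$. Then \eqref{eq:eval} gives $\phi(l_0^mv_i)=0$ for all $i$, and hence $\phi=0$. This proves that $D(\gamma)=X$.

Finally, let $\mu\in X$ with, say, $v_1(\mu)\ne0$. Evaluating $\phi(l_0^{m-s}v_1v_i)$ by \eqref{eq:eval} in two ways gives
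\[
v_1(\mu)\,\phi(l_0^mv_i)=v_i(\mu)\,\phi(l_0^mv_1).
\]
So $\phi$ is determined by the single number $\phi(l_0^mv_1)$.
\end{proof}

For a real hyperplane $V_0\subset V$, consider the real $(\ell-1)$-planes that contain $V_0$ and miss $X$. We call the component of $V$ in this set a \emph{slice} of $C(V)$. If $X$ is hyperbolic with respect to $V$, the slice is the projectivized hyperbolicity cone of the projection of $X$ from $V_0$.

\begin{thm}\label{thm:main}
Let $X\subset\pp^d$ be a real variety of dimension $k\ge2$ and codimension $\ell\ge2$, and let $V$ be a real $(\ell-1)$-plane. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is hyperbolic with respect to $V$;
\item[(b)] $X=D(\gamma)$ for a real symmetric tensor $\gamma$ with $\gamma(V)$ definite.
\end{itemize}
If these hold, $\gamma$ can be chosen so that its kernel is one-dimensional at a general point of each component of $X$, and so that it is definite on any prescribed compact subset of a slice of $C(V)$.
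\end{thm}

\begin{proof}
Lemma \ref{lem:basic}(a) shows that (b) implies (a). Assume (a), and choose the basis so that $f_2,\dots,f_\ell$ span $V_0$. The image of $X$ under $(x,y)\mapsto(x,y_1)$ is a hyperbolic hypersurface. Lift the prescribed set to a compact subset $\cK$ of its open cone, and add the point $(0,1)$ to $\cK$. We identify $u=(x,y_1)$ with the Pl\"ucker vector $u\wedge f_2\wedge\dots\wedge f_\ell$. A normalized tensor takes the value $y_1I-A_1(x)$ there.

Let $X'$ be an irreducible component of $X$. Its images under the maps $(x,y)\mapsto(x,y_j)$ are hyperbolic hypersurfaces, and the cone of the first one contains $\cK$. Theorem \ref{thm:hyp} gives pencils $B_1,\dots,B_\ell$ for these hypersurfaces, with $y_1I-B_1(x)\succ0$ on $\cK$. Lemma \ref{lem:tensor} turns them into a tensor that is positive definite on $\cK$ and degenerates on $X'$. Apply Proposition \ref{prop:exact} to this tensor, and take the direct sum over the components.
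\end{proof}

\begin{cor}
Let $k,\ell\ge1$. Every hyperbolic variety of dimension $k$ and codimension $\ell$ has a real symmetric Livsic-type determinantal representation, definite at any given witness, if and only if $k=1$ or $\ell\ge2$.
\end{cor}

\begin{proof}
For $k,\ell\ge2$ this is Theorem \ref{thm:main}. For $k=1$, represent a line by its Pl\"ucker vector, and apply \cite[Theorem 7.2]{SV} to each other component inside its linear span. Regarding such a tensor as a tensor on $\C^{d+1}$ does not change $D(\gamma)$, and we take a direct sum with suitable signs.

For $\ell=1$, a representation of an irreducible hypersurface is a determinantal representation of a power of its equation. There is a hyperbolic form in four variables no power of which is a definite determinant \cite{Bra,Kum16}. One of its irreducible factors has the same property. The cones over this surface give examples for all $k\ge2$.
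\end{proof}

\begin{rem}
The compact sets in Theorems \ref{thm:hyp} and \ref{thm:main} cannot be replaced by the whole cone or the whole slice. Place the hypersurface of \cite{OAI} in the subspace $y_2=\dots=y_\ell=0$. If a representation were definite on the whole slice, then $y_1I-A_1(x)\succeq0$ would define its closed hyperbolicity cone, which is impossible.

Nor can the representation be required to be very reasonable, for any $k,\ell\ge2$. Place the hypersurface from the last proof in the same subspace. By \cite[Theorem 2.18]{SV}, the determinant of a very reasonable representation vanishes exactly on $Y$. So $\det(y_1I-A_1(x))$ would be a power of its equation.
\end{rem}

\section{Very Reasonable Representations of Smooth Varieties}\label{sec:vr}

The examples in the last remark come from singular hypersurfaces. In view of \cite{SV} and \cite{KN} one might expect smooth varieties to behave better once components may be added. We show that they do not. Both of our constructions start from a multivalued function with poles along a quadric, and turn it into a coordinate on a hyperbolic variety.

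Let $Q(x,s)$ be a real polynomial that is monic of degree $r$ in $s$ and homogeneous when $s$ has weight $3$. Assume that it has $r$ distinct real roots for each real $x\ne0$. Let
\[
\Sigma=\Big\{(x,s_1,\dots,s_r)\ \Big|\ Q(x,s)=\prod_a(s-s_a)\Big\}
\]
be the variety of orderings of its roots. Fix a real linear form $\alpha(x)$. For $j=1,\dots,\ell$ let
\[
m_j=\alpha^2-\nu_j,\qquad g_j=\pm s_{a(j)}+c_j(x).
\]
Here $\nu_j(x)$ is a positive semidefinite quadratic form with $\alpha^2+\nu_j$ positive definite, $c_j$ is a real cubic form, and $j\mapsto a(j)$ is onto $\{1,\dots,r\}$.

\begin{lem}\label{lem:ci}
Assume that $\alpha g_j>0$ at all real points of $\Sigma$ with $m_j=0$ and $x\ne0$. For small $\varepsilon>0$, eliminating the $s_a$ from the equations of $\Sigma$ and
\begin{equation}\label{eq:cubic}
y_j(y_j^2+3\alpha y_j+2m_j)=2\varepsilon g_j,\qquad j=1,\dots,\ell,
\end{equation}
gives a complete intersection $X^\varepsilon\subset\pp^d$ that is hyperbolic with respect to $V$ and has reduced fibers over all real $x\ne0$. Every sufficiently small real perturbation of its equations has these properties too, and a general one is smooth and irreducible.
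\end{lem}

\begin{proof}
The equations \eqref{eq:cubic} express each $s_a$ as a cubic form in $(x,y)$. There remain $\ell-r$ cubics and $r$ equations of degrees $3,6,\dots,3r$. At $x=0$ they force $s_a=0$ and $y=0$. So they define a complete intersection of degree $3^\ell r!$ that misses $V$.

Let $x$ be a real unit vector. The quadratic factor in \eqref{eq:cubic} has discriminant $\alpha^2+8\nu_j>0$. So the left side has two critical values $c_-\le0\le c_+$, which depend continuously on $x$. We have $c_-=0$ only if $m_j=0$ and $\alpha>0$, and then $g_j>0$. Likewise $c_+=0$ implies $g_j<0$. By compactness, $c_-<2\varepsilon g_j<c_+$ everywhere for small $\varepsilon$.

Hence the fiber over $x$ consists of $3^\ell r!$ distinct real points. They are simple by B\'ezout's theorem. The last assertion follows from the implicit function theorem, compactness and Bertini's theorem.
\end{proof}

At a point of $\Sigma$ with $m_j\neq0$, one root of \eqref{eq:cubic} is
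\begin{equation}\label{eq:root}
y_j=\varepsilon g_j/m_j+O(\varepsilon^2).
\end{equation}
If the point is real and $\alpha,m_j>0$, this is the largest root.

The obstruction to a very reasonable representation lies in the second fundamental form. It reflects the difference between the smallest and the largest operator system over a polyhedral cone that is not simplicial; compare \cite{FNT}. Write $x=(x_0,u)$ with $u\in\R^k$.

\begin{lem}\label{lem:hess}
Let $X$ be hyperbolic with respect to $V$. Let $\gamma$ be a very reasonable Hermitian tensor with $X\subset D(\gamma)$ that is definite on $C(V)$. Let $\lambda(u)\in X_{(1,u)}$ be analytic on an open subset of $\R^k$. Then for a dense set of $u$ there are positive semidefinite quadratic forms $q_\tau$ on $\R^k$ such that
\begin{equation}\label{eq:hess}
\tfrac12\,\partial_\xi^2\lambda(u)=\sum_{\tau\in X_{(1,u)}\setminus\{\lambda(u)\}}q_\tau(\xi)\,(\lambda(u)-\tau)\qquad\text{for all }\xi\in\R^k.
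\end{equation}
\end{lem}

\begin{proof}
Normalize $\gamma$. The matrices $A_1(x),\dots,A_\ell(x)$ commute for general $x$ by \cite[Corollary 2.20]{SV}, and hence for all $x$. By Lemma \ref{lem:basic}(b), for real $x$ their joint eigenvalues lie in the convex hull of $X_x$. By Lemma \ref{lem:basic}(a), $\lambda(u)$ is a joint eigenvalue at $x=(1,u)$. On a dense open set its eigenspace has locally constant dimension, so there we can choose a smooth unit joint eigenvector $v(u)$.

Differentiate $(A_j-\lambda_j)v=0$ twice in the direction $\xi$. This gives
\[
(A_j-\lambda_j)\dot v=-(\dot A_j-\dot\lambda_j)v,\qquad
\ddot\lambda_j=2\langle(\dot A_j-\dot\lambda_j)\dot v,v\rangle=2\langle(\lambda_j-A_j)\dot v,\dot v\rangle .
\]
If $E_\sigma$ are the joint spectral projections, then $\frac12\ddot\lambda=\sum_\sigma\|E_\sigma\partial_\xi v\|^2(\lambda-\sigma)$. Now write each $\sigma$ as a convex combination of points of $X_x$.
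\end{proof}

\begin{thm}\label{thm:vr}
Let $k\ge2$ and $\ell\ge3$. There is a smooth irreducible complete intersection $X\subset\pp^d$, hyperbolic with respect to $V$, such that no very reasonable Hermitian tensor $\gamma$ with $X\subset D(\gamma)$ is definite on $C(V)$.
\end{thm}

\begin{proof}
We use Robinson's nonnegative sextic (see \cite{Rez})
\[
R(z_0,z_1,z_2)=\sum_i z_i^6-\sum_{i\ne j}z_i^4z_j^2+3z_0^2z_1^2z_2^2 .
\]
The function $R(1,u_1,u_2)$ on $\R^k$ vanishes at $\pm a_1,\pm a_2,\pm a_3$, where
\[
a_1=(1,1,0,\dots,0),\qquad a_2=(1,-1,0,\dots,0),\qquad a_3=\tfrac12(a_1+a_2).
\]
Take $\alpha=x_0$ and $Q=s^2-R(x_0,u_1,u_2)-\eta|u|^6$ with $\eta>0$. Write the two roots as $s$ and $-s$. With $\sigma_1=\sigma_2=1$ and $\sigma_3=-1$, put
\[
\nu_j=\frac{|u|^2}{|a_j|^2},\qquad
g_j=\sigma_j(s-x_0^3+x_0\nu_j)+x_0\Big(\frac{\nu_j}{10}+M\dist(u,\R a_j)^2\Big)
\]
for $j\le3$. For $j>3$ repeat the data of $j=1$.

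Where $x_0=\nu_j=1$ we have $g_j=\sigma_js+\frac1{10}+M\dist(u,\R a_j)^2$. Since $R$ vanishes at $\pm a_j$, this is positive for large $M$ and small $\eta$. So Lemma \ref{lem:ci} applies. Fix a small $\varepsilon$.

Consider the fiber of $X^\varepsilon$ over $(1,0)$. Its points with $s=1$ form the set $\{0,-1,-2\}^\ell$. At its points with $s=-1$ we have $g_j=-2\sigma_j$, so \eqref{eq:root} gives
\begin{equation}\label{eq:minus}
y_j\le-\varepsilon\quad(j\ne3),\qquad y_3\le3\varepsilon .
\end{equation}
In particular the linear form $y_3+3\sum_{j\ne3}y_j$ is negative at all nonzero points of the fiber.

Let $\lambda$ be the analytic section with $\lambda(0)=0$. Along it $s=1-\frac12(u_1^2+u_2^2)+O(|u|^4)$. So $\lambda_j=\varepsilon H_j(u)+O(|u|^3)$, where $H_j$ is the quadratic part of $g_j$. We find
\begin{equation}\label{eq:values}
H_1(a_1)=H_2(a_2)=\tfrac1{10},\qquad H_3(a_3)=-\tfrac25 .
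\end{equation}

Suppose that a sequence of smooth perturbations converging to $X^\varepsilon$ all admit tensors as in the statement. Apply Lemma \ref{lem:hess} to them at points $u\to0$. The fibers and the second derivatives of the sections converge. Applying the linear form above to \eqref{eq:hess} shows that the forms $q_\tau$ stay bounded. So in the limit
\[
\varepsilon H_j=-\sum_{\tau\ne0}\tau_j\,q_\tau,\qquad q_\tau\succeq0 .
\]
Let $q$ be the sum of the $q_\tau$ over the points with $s=-1$. By \eqref{eq:minus} we have $H_1\ge q$, $H_2\ge q$ and $H_3\ge-3q$. Since $q$ is convex,
\[
q(a_3)\le\tfrac12\big(q(a_1)+q(a_2)\big)\le\tfrac1{10}.
\]
Hence $H_3(a_3)\ge-\frac3{10}$, contrary to \eqref{eq:values}. So every sufficiently small smooth perturbation of $X^\varepsilon$ has the required property.
\end{proof}

A very reasonable representation of $X$ itself is invertible off $Y$. So these varieties have no such Hermitian representation that is definite at $V$.

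\section{The Set of Witnesses}\label{sec:witness}

It remains to ask whether some tensor, very reasonable or not, can be definite on all of $C(V)$, or at least on a given compact subset. Here the obstruction lies at a non-real point.

\begin{lem}\label{lem:obstruction}
Let $X$ be hyperbolic with respect to $V$. Suppose that there are finitely many nonzero real vectors $w_i,\xi_i$, nonzero complex vectors $\omega,z$, and a point $y\in X_z$, such that
\begin{equation}\label{eq:violation}
\sum_i w_i\otimes\xi_i=\re(\omega\otimes z),\qquad
\re(\omega\cdot y)>\sum_i\max w_i\cdot X_{\xi_i}.
\end{equation}
Then there is a compact set $\cK\subset C(V)$ such that no Hermitian tensor whose determinant vanishes on $Y$ is definite on $\cK$.
\end{lem}

\begin{proof}
Choose $c_i>\max w_i\cdot X_{\xi_i}$ with $\sum c_i<\re(\omega\cdot y)$. Let $\cK$ be the union of the corresponding arcs of Lemma \ref{lem:basic}(b). Suppose that $\gamma$ is definite on $\cK$, and normalize it. The Hermitian part of $A_\omega(z)$ equals $\sum A_{w_i}(\xi_i)$, which is smaller than $\sum c_iI$. So $\omega\cdot y$ is not an eigenvalue of $A_\omega(z)$. By \eqref{eq:U}, $\gamma$ is invertible at the plane $U(\omega,z,\omega\cdot y)$, which lies in $Y$.
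\end{proof}

We use Nuij's operator $N_\theta=(1-\theta\,\partial_T^2)^2$ on monic real quartics in $T$. It preserves the sum of the roots. For $\theta>0$ it takes a quartic with real roots to one with distinct real roots, because each factor $1\pm\sqrt\theta\,\partial_T$ preserves real roots and lowers the multiplicity of multiple roots \cite{Nuij}. Rescaling $T$ by $\sqrt\theta$ and comparing with $N_1T^4$ shows a further property. For $P$ in a compact set of monic real quartics, $N_\theta P$ has real roots once $\theta$ is large.

Let $k\ge3$, and write $x=(x',t_1,t_2,x'')$ with $x'\in\R^2$. Let $n_1,n_2$ be the unit vectors of the $t$-axes, and let $n_3=n_1+n_2$. The cubic $\Theta=t_1t_2(t_1-t_2)$ vanishes on three hyperplanes. We name them $L_1,L_2,L_3$, so that $n_i\in L_i$. In the $x'$-plane and its complexification take
\[
a_j=\Big(\cos\frac{2\pi j}3,\ \sin\frac{2\pi j}3\Big)\quad(j=1,2,3),\qquad z=(1,i).
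\]
Put $l_j(x)=a_j\cdot x'$. The numbers $l_j(z)$ are the cube roots of unity. Below, $|x|^2$ is the quadratic form $x\cdot x$, which vanishes at $z$.

\begin{lem}\label{lem:quartic}
There are a real quartic form $H(x,T)$, monic in $T$, and a number $\vartheta>0$ with the following properties.
\begin{itemize}
\item[(a)] $H(x,T)$ has four distinct real roots for every real $x\ne0$ with $\Theta(x)=0$.
\item[(b)] $H(z,T)=T(T^3-\vartheta^3)$.
\item[(c)] If $\lambda(x)$ is the largest root and $\tr(x)$ is the sum of the roots, then
\[
\Delta:=3\vartheta-\tr(n_3)-\lambda(-n_1)-\lambda(-n_2)-\sum_{j=1}^3\lambda(a_j-n_3)>0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $u_j(x')=a_j^\perp\cdot x'$, where $a_j^\perp$ is $a_j$ rotated by a right angle, and let $u=(u_1,u_2,u_3)^T$. For small $\rho>0$ put
\[
S(x')=\begin{pmatrix}0&\sqrt\rho\,u^T\\ \sqrt\rho\,u&\diag(l_1,l_2,l_3)\end{pmatrix},
\qquad B=\diag(\rho,1,1,1)-5\rho I .
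\]
Since $u_j(z)^2=-l_j(z)^2$, the characteristic polynomial of $S(z)$ is $T(T^3-1+3\rho)$. We take $\vartheta=(1-3\rho)^{1/3}$.

The matrix $\diag(\rho,1,1,1)-S(a_j)$ has one zero row and column. The remaining block has diagonal $(\rho,\frac32,\frac32)$, and its only other nonzero entries are $\pm\frac12\sqrt{3\rho}$ in the first row and column. Its Schur complement is zero, so it is positive semidefinite. Thus
\begin{equation}\label{eq:SB}
S(a_j)-B\preceq5\rho I,\qquad \tr B=3-19\rho .
\end{equation}

We claim that for small $\rho$ we have $v^TBv\ge0$ for every real eigenvector $v$ of every $S(x')$ with $0\ne x'\in\R^2$. Otherwise, along a sequence $\rho\to0$, there are $x'=(\cos\psi,\sin\psi)$ and eigenvectors $(1,\sqrt\rho\,\xi)$ with $|\xi|^2<4/(1-5\rho)$. The eigenvalue is $\rho\,u\cdot\xi$, which tends to $0$. In the limit $u_j+l_j\xi_j=0$ for all $j$, and so
\[
4\ge|\xi|^2=\sum_j\tan^2\Big(\psi-\frac{2\pi j}3\Big)=6+9\tan^23\psi .
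\]
This is absurd, and the claim follows.

Now expand
\[
\det(TI-S(x')-tB)=h(x',T)-t\,g(x',T)+t^2r(x',t,T),
\]
and put
\[
H=h-t_1g+t_1t_2\,r(x',t_1,T).
\]
On $L_3$ this is the characteristic polynomial of $S(x')+t_1B$, and on $L_2$ it is that of $S(x')$. On $L_1$ it equals $h-t_1g$. For $x'\neq0$ this is the characteristic polynomial of $S(x')+t_1bb^T$, where $b=\sum(v_i^TBv_i)^{1/2}v_i$ for an orthonormal eigenbasis $(v_i)$ of $S(x')$. For $x'=0$ it is $T^3(T-t_1\tr B)$.

So $H$ has real roots where $\Theta=0$, and $\lambda(-n_1)=\lambda(-n_2)=0$. By \eqref{eq:SB},
\[
\Delta\ge3(1-3\rho)^{1/3}-3+4\rho=\rho+O(\rho^2)>0 .
\]
Finally replace $H$ by $N_{\theta|x|^2}H$ with $\theta>0$ small. This gives (a) and preserves (b) and (c).
\end{proof}

The form $H$ is only known to have real roots over three hyperplanes. We shall make its roots real everywhere, at the price of poles along a quadric, and then remove the poles with Lemma \ref{lem:ci}.

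\begin{thm}\label{thm:lmi}
Let $k\ge3$ and $\ell\ge7$. There are a smooth irreducible complete intersection $X\subset\pp^d$, hyperbolic with respect to $V$, and a compact set $\cK\subset C(V)$ with the following properties.
\begin{itemize}
\item[(a)] No Hermitian tensor $\gamma$ with $X\subset D(\gamma)$ is definite on $\cK$.
\item[(b)] Every Hermitian tensor that is definite on $C(V)$ is also definite at some real plane that meets $X$. So neither $C(V)$ nor the set of all witnesses is given by a linear matrix inequality in Pl\"ucker coordinates.
\end{itemize}
\end{thm}

\begin{proof}
\emph{The cover.} Put $a=a_3$ and $\alpha=l_3-t_1-t_2$. This form is positive at the six points $a$, $-n_1$, $-n_2$ and $a_j-n_3$. Choose $\kappa>0$ so small that $m=\alpha^2-\kappa|x|^2$ is positive at these points too. Note that $m(z)=1$. With Nuij's operator acting in the variable $s$, let
\[
Q(x,s)=N_{M\Theta^2}\big(m^4H(x,s/m)\big).
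\]
Where $m\ne0$, the roots of $Q$ are $m$ times the roots of $N_{M\Theta^2/m^2}H$. On the real unit sphere, $H$ has real roots in a neighborhood of $\{\Theta=0\}$. Outside this neighborhood $M\Theta^2/m^2$ is uniformly large when $M$ is large. So we can fix $M$ such that $Q$ has real roots for all real $x$. Where $m=0$ we have $Q=N_{M\Theta^2}s^4$, so its roots satisfy
\begin{equation}\label{eq:residue}
|s|\le5\sqrt M\,|\Theta| .
\end{equation}

Let $\Sigma$ be the variety of orderings $(s_0,\dots,s_3)$ of the roots of $Q$, and put $\lambda_i=s_i/m$. Where $\Theta=0$, the $\lambda_i$ are the roots of $H$. Let $\tilde z\in\Sigma$ be the point over $z$ with $\lambda_0=0$ and $\lambda_j=\vartheta\,l_j(z)$ for $j=1,2,3$.

\emph{The inequality.} For small $\delta>0$ consider the following functions $\varphi_j$ on $\Sigma$, sets $I_j$ of real points, and hyperplanes $L^{(j)}\supset I_j$.
\[
\begin{array}{c|c|l|c|c}
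j&\varphi_j&I_j&\sum_{\xi\in I_j}\xi&L^{(j)}\\ \hline
1,2,3&\lambda_j&a+\delta n_3,\ \ \delta(a_j-n_3)&a+\delta a_j&L_3\\
4&\lambda_0&a+\delta n_3,\ \ a-\delta n_3&2a&L_3\\
5&\lambda_0&a+\delta n_1,\ \ -\delta n_1&a&L_1\\
6&\lambda_0&a+\delta n_2,\ \ -\delta n_2&a&L_2\\
7&-\lambda_0&a+\delta n_1,\ \ a+\delta n_2,\ \ a-\delta n_3&3a&
\end{array}
\]
Nine points $\xi$ occur. At each of them $\Theta=0$ and $\alpha,m>0$. Let $w_\xi\in\{0,1\}^\ell$ be the indicator vector of $\{j\mid\xi\in I_j\}$. The sums in the fourth column lie in the $x'$-plane, so they have the form $\re(\omega_jz)$ with $\omega_j\in\C$. Put $\omega_j=0$ for $j>7$. Then $\sum w_\xi\otimes\xi=\re(\omega\otimes z)$.

For a tuple $\varphi$ of real functions on $\Sigma$ define
\[
\cD(\varphi)=\re\big(\omega\cdot\varphi(\tilde z)\big)-\sum_\xi\ \max_{\text{fiber over }\xi}w_\xi\cdot\varphi .
\]
For the tuple in the table, the first term is $\vartheta\sum_{j\le3}l_j(a+\delta a_j)=3\vartheta\delta$. Over $a+\delta n_3$ the function $w_\xi\cdot\varphi$ is the sum of all four roots. This sum equals $\delta\tr(n_3)$, because the real linear form $\tr$ vanishes at $z$ and hence at $a$. Over $a-\delta n_3$, $a+\delta n_1$ and $a+\delta n_2$ the function is zero. Over each of the other five points its maximum is the largest root. Therefore $\cD(\varphi)=\delta\Delta$.

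\emph{Removing the poles.} For $\eta>0$ put $g_j=m\varphi_j+\alpha q_j$, where
\[
q_j=\eta|x|^2+M'\dist(x,L^{(j)})^2\quad(j\le6),\qquad
q_7=\eta|x|^2+5\sqrt{M/\kappa}\,(t_1^2+t_2^2).
\]
We check that $\alpha g_j>0$ over real unit vectors $x$ with $m=0$. There $|\alpha|=\sqrt\kappa$ and $|\Theta|\le t_1^2+t_2^2$, so \eqref{eq:residue} gives the claim for $j=7$. For $j\le6$ the cubic $\Theta$ vanishes on $L^{(j)}$, so the claim holds by compactness if $M'$ is large enough in terms of $\eta$.

The terms containing $M'$ vanish at $z$ and on $I_j$. The form $t_1^2+t_2^2$ vanishes at $z$ and is $O(\delta^2)$ on $I_7$. Hence
\[
\cD(g/m)=\delta\Delta+O(\delta^2)+O(\eta),
\]
with constants independent of $M'$. Choose $\delta$, then $\eta$, so that this is positive, and then choose $M'$.

Next replace $Q$ by $N_{\theta|x|^6}Q$ with $\theta>0$ small, keeping the expressions for the $g_j$ in terms of the $s_i$. By continuity the strict inequalities just proved remain true, and the roots are now distinct for real $x\ne0$. Apply Lemma \ref{lem:ci} with all $m_j=m$, repeating the data of $j=1$ for $j>7$.

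The vectors $w_\xi$ have nonnegative entries. So \eqref{eq:root} shows that for a suitable $y\in X^\varepsilon_z$,
\[
\re(\omega\cdot y)-\sum_\xi\max w_\xi\cdot X^\varepsilon_\xi=\varepsilon\,\cD(g/m)+O(\varepsilon^2).
\]
Thus \eqref{eq:violation} holds for small $\varepsilon$. The fibers of a complete intersection disjoint from $V$ vary continuously with its equations. So \eqref{eq:violation} also holds for a nearby smooth irreducible hyperbolic complete intersection $X$. Let $\cK$ be the set given by Lemma \ref{lem:obstruction}.

\emph{Conclusion.} If $X\subset D(\gamma)$, then $\det\gamma$ vanishes on $Y$ by \cite[Lemma 2.3]{SV}. This proves (a).

For (b), suppose that $\gamma$ is definite on $C(V)$ but at no point of $Y(\R)$. The boundary of $C(V)$ lies in $Y(\R)$. There $\gamma$ is semidefinite and not definite, so $\det\gamma$ vanishes on this boundary. In the connected Grassmannian of oriented real planes, the preimage of $C(V)$ splits into two disjoint nonempty open sets, according to the sign of $\gamma$. Hence the boundary is a semialgebraic set of codimension one. It is therefore Zariski dense in the irreducible hypersurface $Y$. So $\det\gamma$ vanishes on $Y$, which contradicts Lemma \ref{lem:obstruction}.
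\end{proof}

Part (a) shows that in Theorem \ref{thm:main} a compact subset of a slice cannot be replaced by an arbitrary compact subset of $C(V)$. Our constructions leave the following cases open.

\begin{quest}
Does Theorem \ref{thm:vr} hold in codimension two? Does Theorem \ref{thm:lmi} hold for surfaces, or in some codimension smaller than seven?
\end{quest}

\end{document}
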